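\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\mathsf P}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tS}{\mathsf S}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
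\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\tr}{tr}

\title{Cubic Maps from Abelian Surfaces to the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Jiang and Yang showed that a complex abelian surface has a rational map of degree three onto $\PP^2$ exactly when it has a polarization of type $(1,d)$ with $d\mid 6$. We determine the maps themselves. For a surface of Picard number one there are, up to translations and Cremona transformations, exactly $80$, $41$, $8$ or $2$ of them, according as $d=1$, $2$, $3$ or $6$. More generally, outside finitely many two-dimensional families of abelian surfaces, each map belongs to a unique polarization, and these numbers hold for each polarization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{degree of irrationality} $\irr(A)$ of a complex abelian surface $A$ is the least degree of a dominant rational map $A\dashrightarrow\PP^2$. It is at least three by Alzati and Pirola \cite{AP}, and at most four by Chen \cite{Chen} and Chen--Stapleton \cite{CS}. We call a map of degree three \emph{cubic}.

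Tokunaga and Yoshihara \cite{TY} found a cubic map on surfaces containing a smooth curve of genus three. Martin \cite{Martin} found a cohomological obstruction to cubic maps. Moretti \cite{Moretti} constructed one on the general $(1,6)$-polarized surface, and its symmetries were studied by Grossi and Moretti \cite{GM}. Lee \cite{Lee} treated products of elliptic curves. Huang, Jiang and Yang \cite[Theorem~1.1]{HJY} settled the question of existence: a cubic map exists if and only if $A$ has a polarization of type $(1,d)$ with $d\mid6$. We refine their theorem to a classification of the maps.

A cubic map up to Cremona transformations is the same as a rational subfield $F\subset\C(A)$ of index three. We call $F$ a \emph{cubic structure}, and we call two structures \emph{equivalent} if they differ by a translation of $A$. Let $H\in\NS(A)$ be a primitive ample class. We say that $F$ \emph{belongs to} $H$ if the polar divisor of every function in $F$ has class in $\Z H$. The \emph{base} of $F$ is the normalization of the surface in $\Sym^3A$ formed by the fibers. Finally, put
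\[
 \delta(A)=\min\bigl\{(x\cdot y)^2-x^2y^2\;\big|\;x,y\in\NS(A),\ (x\cdot y)^2>x^2y^2\bigr\},
\]
with $\delta(A)=\infty$ if $\rho(A)=1$. The surfaces with $\delta(A)$ below a given bound form finitely many two-dimensional families.

\begin{theorem}\label{thm:main}
Let $A$ be a complex abelian surface with $\delta(A)>225$.
\begin{enumerate}[(i)]
\item Every cubic structure on $A$ belongs to a unique primitive polarization. Its type is $(1,d)$ with $d\mid6$.
\item Let $H$ be a polarization of type $(1,d)$. The number of equivalence classes of cubic structures belonging to $H$ is
\[
 80,\quad41,\quad8,\quad2\qquad\text{for}\qquad d=1,\ 2,\ 3,\ 6
\]
respectively. They are listed in Table~\ref{table}.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{ccclc}
\toprule
$d$&type&$(b,r)$&base (possibly singular)&number\\ \midrule
$1$&$\tD_6$&$(6,6)$&sextic del Pezzo surface&$40$\\
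$1$&$\tC$&$(6,4)$&quadric modulo $\Z/3$&$40$\\
$2$&$\tS$&$(3,5)$&cubic scroll&$1$\\
$2$&$\tD_3$&$(3,3)$&$\PP^2$ modulo $\Z/3$&$40$\\
$3$&$\tQ$&$(2,4)$&quadric&$4$\\
$3$&$\tD_2$&$(2,2)$&sextic del Pezzo surface modulo $\Z/3$&$4$\\
$6$&$\tP$&$(1,3)$&$\PP^2$&$1$\\
$6$&$\tD_1$&$(1,1)$&$\PP^2$ modulo $(\Z/3)^2$&$1$\\ \bottomrule
\end{tabular}
\medskip
\caption{The eight types. The invariants $b,r$ are defined in Section~\ref{sec:num}.}\label{table}
\end{table}

\begin{corollary}\label{cor:main}
Suppose that $\NS(A)=\Z H$ with $H^2=2d$. Up to translations and Cremona transformations, $A$ has exactly $80$, $41$, $8$, $2$ cubic maps for $d=1,2,3,6$, and none for other $d$.
\end{corollary}

Type $\tS$ is the map of Tokunaga--Yoshihara, type $\tP$ is Moretti's, and types $\tD_6$ and $\tD_2$ are constructed in \cite{HJY}. Types $\tD_3$ and $\tD_1$ are quotients of Moretti's map. Types $\tC$ and $\tQ$ appear to be new. On the Jacobian of $y^2=g(x)^2-x^3$, with $g$ cubic, a map of type $\tC$ is
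\[
 \{(x,y),(x',y')\}\longmapsto\bigl(xx',\ (g(x)+y)(g(x')+y')\bigr).
\]

Here is an outline of the proof. The three points of a fiber have constant sum. This gives an identity for the ramification divisor which, together with Martin's trace identity, leaves eight numerical types (Section~\ref{sec:num}). Isogenies of degree three relate these types to one another. By studying the singularities of the base, we show that types $\tD_1$, $\tD_2$ and $\tD_3$ are always quotients (Section~\ref{sec:common}).

For a principal polarization, a cubic structure determines a pencil of curves of genus four whose trigonal series are defined over the field of the pencil. A discriminant computation shows that these pencils come from three-torsion points (Section~\ref{sec:11}). The other polarizations are treated in Sections~\ref{sec:12}--\ref{sec:16}. The main additional step is a Fourier--Mukai argument which produces a symmetry in type $\tQ$.

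\begin{remark}
We do not classify the cubic maps on all the remaining surfaces. Part (i) of Theorem~\ref{thm:main}, and part (ii) for $d=1,2$, are proved for $\delta(A)>25$. Some hypothesis is necessary. If $j(E)=0$, the quotient of $E\times E$ by the scalar of order three is a cubic map \cite[Remark~3.2]{HJY}. Its operator $T$, defined below, is three times the identity, so by Lemma~\ref{lem:N} it belongs to no polarization.
\end{remark}

\section{Preliminaries}

\subsection{Conventions}

We work over $\C$ and refer to \cite{BL} for abelian surfaces. An effective divisor $D\ne0$ on such a surface is nef. If $D^2>0$, it is ample and $h^0(D)=\chi(D)=D^2/2$. If $D^2=0$, it is a sum of $h^0(D)$ translates of an elliptic curve. The kernel of $\phi_H\colon A\to\widehat A$ is denoted $K(H)$.

Pull-back and push-forward by an isogeny of degree three multiply intersection numbers by three, so such an isogeny changes $\delta$ by a factor of at most $9$. The lattices $\NS(A)$ and $\NS(\widehat A)$ are isometric. If $H$ is ample and $E\subset A$ is an elliptic curve, then
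\begin{equation}\label{eq:elliptic}
 \delta(A)\le(H\cdot E)^2.
\end{equation}
A finite map of normal surfaces is \emph{quasi-\'etale} if it is \'etale outside a finite set.

\subsection{The finite model}

Let $F$ be a cubic structure with base $Y$, so that $\C(Y)=F$. Let $X$ be the normalization of $Y$ in $\C(A)$. We have morphisms
\[
 A\xleftarrow{\ \pi\ }X\xrightarrow{\ f\ }Y,
\]
with $f$ finite of degree three and $\pi$ birational. The map $\pi$ is a morphism because the incidence variety in $Y\times A$ is finite over $Y$. As $Y$ is rational, the cycles that it parametrizes all have the same sum in $A$.

The surface $X$ has rational singularities, since it maps birationally onto a smooth surface. Hence so does $Y$ \cite[Proposition~5.13]{KM}, and both are $\Q$-factorial. Let $\widetilde X$ and $\widetilde Y$ be the minimal resolutions. Put
\[
 \nu=f_*\pi^*\colon\NS(A)_\Q\to\Pic(Y)_\Q,\qquad
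 u=\pi_*f^*\colon\Cl(Y)\to\NS(A),\qquad T=u\nu.
\]
We embed $\Pic(Y)$ in $\Pic(\widetilde Y)$, and define $u$ on $\Pic(\widetilde Y)$ by pushing forward to $Y$. Then $u$ and $\nu$ are adjoint. The class $\nu(H)$ is pulled back from the class on $\Sym^3A$ induced by $H\boxtimes H\boxtimes H$, so it is ample if $H$ is.

The operator $T$ is induced by the correspondence of pairs of points in the same fiber. Its matrix is called $BQ$ in \cite[Proposition~2.7]{HJY}, and Martin's identity \cite{Martin}, as recorded there, is
\begin{equation}\label{eq:trace}
 \tr T=12.
\end{equation}

\begin{lemma}\label{lem:N}
The structure $F$ belongs to $H$ if and only if $T$ has image $\Q H$. In that case there is an ample Cartier divisor $N$ on $Y$ with
\[
 u(D)=(D\cdot N)H,\qquad\nu(x)=(x\cdot H)N,
\]
and $H$ has type $(1,d)$ with $dN^2=6$.
\end{lemma}

\begin{proof}
The map $u$ takes the polar divisor on $Y$ of a function in $F$ to the class of its polar divisor on $A$. Very ample divisors span $\Cl(Y)_\Q$. So $F$ belongs to $H$ if and only if $u$ has image in $\Z H$, and then $T$ has image $\Q H$.

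Conversely, suppose $T$ has image $\Q H$. It is self-adjoint, so it kills $H^\perp$. For $x\in H^\perp$ the class $\nu(x)$ has square zero and is orthogonal to $\nu(H)$, so it vanishes by the Hodge index theorem. By adjointness $u$ has image in $\Z H$.

Since $\Pic(\widetilde Y)$ is unimodular, $u(D)=(D\cdot N)H$ for some $N\in\Pic(\widetilde Y)$. The formula for $\nu$ follows. Thus $N=\nu(H)/H^2$, and $N$ descends to an ample Cartier divisor because $Y$ has rational singularities. Finally $12=\tr T=H^2N^2$.
\end{proof}

\section{The numerical conditions}\label{sec:num}

The following proposition is proved in the appendix.

\begin{proposition}\label{prop:belongs}
If $\delta(A)>25$, every cubic structure on $A$ belongs to a polarization.
\end{proposition}

For the rest of this section $A$ is arbitrary and $F$ belongs to $H$. Put
\[
 b=N^2=6/d,\qquad r=-K_Y\cdot N.
\]
Let $R=K_X-f^*K_Y$ be the ramification divisor. The morphism $\widetilde X\to A$ is a sequence of $n$ point blow-ups, with total exceptional classes $e_1,\dots,e_n$. On $\widetilde X$ write
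\[
 f^*N\equiv bH-\sum m_ie_i.
\]
Each $e_i$ contains a $(-1)$-curve, which is not contracted in $X$. Hence the $m_i$ are positive integers.

\begin{lemma}\label{lem:ram}
The ramification index of $f$ along each component of $R$ is two. Moreover
\begin{equation}\label{eq:mult}
 R\cdot f^*N=6r,\qquad\sum m_i=3r,\qquad\sum m_i^2=9b.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the common sum of the fibers, and let $\Gamma$ be a component of $R$. The cycle attached to a point of $\Gamma$ over $x\in A$ is $2[x]+[c-2x]$. If the index were three, then $3x=c$ and this cycle would be constant, although $X\to\Sym^3A$ is finite.

On $\Gamma$ the map to $\Sym^3A$ lifts to $A^3$ as $(x,x,c-2x)$. Therefore
\[
 f^*\nu(H)\cdot\Gamma=(1+1+4)\,\pi^*H\cdot\Gamma .
\]
Now $\nu(H)=2dN$ and $R\cdot\pi^*H=-K_Y\cdot\nu(H)=2dr$, which gives the first identity. The second follows from $R\cdot f^*N=\sum m_i+3r$. The third follows from $3b=(f^*N)^2=12b-\sum m_i^2$.
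\end{proof}

\begin{proposition}\label{prop:types}
Exactly one of the following holds.
\begin{itemize}
\item Type $\tP$: $(b,r)=(1,3)$, $Y=\PP^2$, and $N$ is a line.
\item Types $\tQ$ and $\tS$: $(b,r)=(2,4)$ or $(3,5)$, and $\widetilde Y$ is a Hirzebruch surface whose fibers have $N$-degree one.
\item Type $\tD_b$, $b\mid6$: $r=b$, and $Y$ is a del Pezzo surface with du Val singularities and $N=-K_Y$.
\item Type $\tC$: $(b,r)=(6,4)$.
\end{itemize}
If $d=1$, then $\widetilde Y$ has a fibration by rational curves of $N$-degree two.
\end{proposition}

\begin{proof}
Write $K=K_{\widetilde Y}$. Every $(-1)$-curve has positive $N$-degree. If $K+N$ is not nef, the cone theorem therefore leaves two cases. In the first, $\widetilde Y=\PP^2$ and $\deg N\le2$, so $N$ is a line because $b\ne4$. In the second, $\widetilde Y$ is a Hirzebruch surface with fibers of degree one, and $r=b+2$. Here $b\neq1$, since otherwise there is a $(-1)$-curve of degree zero. Also $b\ne6$, since the fibers give a pencil of class $H$ on $A$.

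Suppose $K+N$ is nef. Then $b-r=(K+N)\cdot N$ is even and nonnegative. If it is zero, the Hodge index theorem gives $N=-K$. By \eqref{eq:mult} we have $r\ge\sqrt b$, so the only other possibility is $(b,r)=(6,4)$. In that case $(K+N)^2\le4/6$. Thus $K+N$ is nef of square zero and canonical degree $-2$, and it defines a fibration by rational curves of $N$-degree two. In type $\tD_6$ any ruling of $\widetilde Y$ has this property.
\end{proof}

\section{Common constructions and reductions}\label{sec:common}

\subsection{Isogenies}

The \emph{stabilizer} of a cubic structure is the group of translations preserving it. It consists of three-torsion points, since translation by $a$ adds $3a$ to the sum of a fiber.

\begin{lemma}\label{lem:isog}
\begin{enumerate}[(i)]
\item Let $F'$ be a cubic structure on $A'$ with base $Y'$, and let $G$ be a subgroup of its stabilizer. Then $F=(F')^G$ is a cubic structure on $A=A'/G$ with base $Y=Y'/G$, and $Y'\to Y$ is quasi-\'etale. If one of $F,F'$ belongs to a polarization, then so does the other, and the two polarizations are proportional.
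\item If $F$ belongs to a polarization, every connected quasi-\'etale cyclic triple cover of $Y$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cycle fixed by $0\neq a\in G$ is $[x]+[x+a]+[x+2a]$, with $3x$ prescribed. So $G$ acts freely on $Y'$ outside a finite set. It follows that $F$ has index three, and it is rational by Castelnuovo's theorem. The map $Y'/G\to\Sym^3A$ is finite, so $Y'/G$ is the base. The maps $u$ and $\nu$ commute with pull-back to the covers. Hence the two operators $T$ agree under $\NS(A)_\Q=\NS(A')_\Q$, and Lemma~\ref{lem:N} applies.

(ii) Let $Y'$ be the cover. Since $R\ne0$, the fields $\C(Y')$ and $\C(A)$ are linearly disjoint over $F$. Their compositum is unramified along every curve of $A$. By purity it is the function field of an abelian surface $A'$, which has degree three over both $A$ and $Y'$.

The surface $Y'$ is ruled, because $K_{Y'}$ has negative degree on the pull-back of $N$. The fibers of $A'\dashrightarrow Y'$ have constant sum, as their images in $A$ do. So no nonzero homomorphism from $A'$ to an abelian variety is constant on these fibers. Thus $Y'$ is rational.
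\end{proof}

When $|G|=3$ we call $F'$ a \emph{lift} of $F$, and write $F'\to F$.

\begin{corollary}\label{cor:arrows}
Among structures belonging to a polarization, the only possible lifts are
\begin{equation}\label{eq:arrows}
 \tP\to\tD_3,\qquad\tD_3\to\tD_1,\qquad\tD_6\to\tD_2,\qquad\tQ\to\tC.
\end{equation}
In types $\tQ$ and $\tD_6$ the stabilizer has order at most three. In types $\tC$, $\tD_2$ and $\tD_3$ there is at most one lift.
\end{corollary}

\begin{proof}
Let $H$ pull back to $kH'$. Then $3d=k^2d'$, so $k=1$ or $3$. By Lemma~\ref{lem:N}, the class $N$ pulls back to $(3/k)N'$. Hence $(b',r')$ is $(b/3,r)$ or $(3b,3r)$, which gives \eqref{eq:arrows}. A larger stabilizer in type $\tQ$ or $\tD_6$ would give an arrow starting at $\tC$ or $\tD_2$. Two distinct lifts would give, by taking their compositum, an arrow ending at $\tQ$, $\tD_6$ or $\tP$.
\end{proof}

\subsection{Del Pezzo bases of small degree}

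\begin{proposition}\label{prop:dP}
On any abelian surface, a structure of type $\tD_1$, $\tD_2$ or $\tD_3$ has a lift.
\end{proposition}

\begin{proof}
We show that the $(-2)$-curves on $\widetilde Y$ contain a configuration $4A_2$ if $b=1$, and $3A_2$ if $b=2,3$. This suffices. Indeed, $\Pic(\widetilde Y)$ is unimodular of rank $10-b$, and the discriminant group of a primitive sublattice needs no more generators than its corank. So the configuration spans a nonprimitive sublattice, and $\Cl(Y)$ has an element of order three. Lemma~\ref{lem:isog}(ii) applies to the associated cover.

\emph{Step 1: the singularities of $X$.} The solutions $(m_i)$ of \eqref{eq:mult} are
\[
 b=1:\ (3);\qquad b=2:\ (3,3),\ (4,1,1);\qquad b=3:\ (3,3,3),\ (4,3,1,1).
\]
The irreducible exceptional curves of $\widetilde X\to A$ have classes $e_i-\sum_{j\to i}e_j$, where $j\to i$ means that the $j$-th center is proximate to the $i$-th. Thus $m_i\ge\sum_{j\to i}m_j$, with equality exactly when the curve is contracted in $X$.

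It follows that $X$ is smooth for $b=1$, and has at most an $A_1$ point for $b=2$. For $(3,3,3)$ it has at most an $A_1$ or an $A_2$ point. For $(4,3,1,1)$ each singular point is resolved by a chain with self-intersections $(-2)$, $(-3)$ or $(-3,-2)$. The local fundamental groups of these three chains have orders $2$, $3$ and $5$.

\emph{Step 2: the singularities of $Y$.} Let $\ell(\cdot)$ be the number of curves in the minimal resolution of a point, and put $\epsilon_y=\ell(y)-\sum_{f(x)=y}\ell(x)$. By Lemma~\ref{lem:N}, $f^*$ embeds $N^\perp\subset\Pic(Y)_\Q$ in the span of the $\pi$-exceptional curves. The image is orthogonal to the ample class $f^*N$. So $\rho(Y)$ is at most the number of these curves, that is,
\begin{equation}\label{eq:eps}
 \sum_y\epsilon_y\ge10-b-n.
\end{equation}
If $f^{-1}(y)$ has more than one point, $f$ is a local isomorphism at one of them, and $\epsilon_y\le0$. Suppose $f^{-1}(y)=\{x\}$. The image of the local fundamental group of $x$ in that of $y$ has index one or three.

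If the index is one, then $\epsilon_y>0$ in only two cases: $x$ is of type $(-3)$ and $y$ is $A_2$, with $\epsilon_y=1$; or $x$ is of type $(-3,-2)$ and $y$ is $A_4$, with $\epsilon_y=2$.

If the index is three, then $f$ is quasi-\'etale near $x$, so $x$ is smooth or du Val. Either $x$ is smooth and $y$ is $A_2$, with $\epsilon_y=2$, or $x$ is $A_1$ and $y$ is $A_5$, with $\epsilon_y=4$. The pair $(A_2,A_8)$ does not occur, because it requires $b=3$, where the root lattice is $E_6$.

For $b=1$ the right side of \eqref{eq:eps} is $8$, and for $b=2$ it is at least $5$. Since $A_5$ contains $2A_2$, these cases are settled.

\emph{Step 3: $b=3$.} Here $\sum\epsilon_y\geq3$, and $E_6$ does not contain $A_4+A_2$. So there is a configuration $2A_2$. All root subsystems $2A_2$ of $E_6$ are conjugate under the Weyl group. In a suitable standard basis $l_0,\dots,l_6$ of $\Pic(\widetilde Y)$ it is therefore spanned by $l_1-l_2$, $l_2-l_3$, $l_4-l_5$, $l_5-l_6$. Hence $N=3l_0-\sum_{i>0} l_i$ is divisible by three in $\Cl(Y)$. Consequently every $\pi$-exceptional curve of $X$ occurs in $\sum m_ie_i$ with coefficient divisible by three.

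This excludes $(4,3,1,1)$. The first exceptional curve has coefficient $4$, so it must be contracted in $X$. The center of multiplicity $3$ then lies on it, and yields an uncontracted curve of coefficient $7$.

Thus $(m_i)=(3,3,3)$. By Step 2, $Y$ has two $A_2$ points of index three or one $A_5$ point of index three. Suppose that there is no configuration $3A_2$. Then $Y$ has at most one further singular point, of type $A_1$.

Write $f_*\cO_X=\cO_Y\oplus\cE^\vee$, so that $f_*\cO_X(R)=\cO_Y\oplus\cE$. Multiplication identifies the reflexive symmetric square $S^{[2]}\cE$ with $f_*\cO_X(2R)$. Indeed, in codimension one $f_*\cO_X=\cO_Y[z]/(p(z))$, and $\cE$ has basis $1/p'(z)$, $z/p'(z)$. We compute
\[
 \kappa=\chi(S^{[2]}\cE)-3\chi(\cE)-\chi(\cE^\vee)-\chi(\det\cE)+6\chi(\cO_Y)
\]
in two ways.

Near an $A_{k-1}$ point, a reflexive sheaf $\mathcal G$ is analytically a sum of rank-one sheaves, indexed by characters $j\in\{0,\dots,k-1\}$. Orbifold Riemann--Roch \cite{Blache,Reid} states that
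\[
 \chi(\mathcal G)=\operatorname{rk}(\mathcal G)\chi(\cO_Y)+\operatorname{ch}_2(\mathcal G)-\tfrac12c_1(\mathcal G)\cdot K_Y-\sum\frac{j(k-j)}{2k},
\]
the sum being over all singular points and all summands.

In $\kappa$ the Chern characters cancel, since $e^{2a}-3e^a+3-e^{-a}=O(a^3)$. A summand of $\cE$ with a character of order three contributes $k/3$. So the points of index three contribute $4$ in all. At an $A_1$ point each nontrivial summand contributes $1$, and $\cE$ has at most one. This is clear if $f$ has a local section there. Otherwise $f$ lifts to a map of degree three between the smooth double covers of two $A_1$ points. Its fiber algebra is $\C[z]/(z^3)$ with $z$ odd, and only one of $1,z,z^2$ is odd. Therefore $\kappa\le5$.

On the other hand $X$ has du Val singularities, with $\chi(\cO_X)=0$, $K_X^2=-3$ and $K_X\cdot f^*N=(f^*N)^2=9$. Riemann--Roch for $R=K_X+f^*N$ gives
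\[
 \chi(\cE^\vee)=-1,\qquad\chi(\cE)=8,\qquad\chi(S^{[2]}\cE)=42.
\]
From $K_X\equiv\pi^*H-\frac13f^*N$ we get $2c_1(\cE)=f_*R\equiv6N$, so $\chi(\det\cE)\le19$. Hence $\kappa\ge42-24+1-19+6=6$, a contradiction.
\end{proof}

\subsection{Moretti's map}

\begin{proposition}\label{prop:P}
Let $(A,H)$ be of type $(1,6)$, with no elliptic curve of degree at most five. There is a cubic structure with stabilizer $K(H)[3]$, defined by a net of class $H$ without fixed component. Every structure of type $\tP$ belonging to $H$ is equivalent to it.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:nopencil}
 h^0(D)\ge2\quad\Longrightarrow\quad D\cdot H>6.
\end{equation}
Otherwise $D^2\le3$ by the Hodge index theorem. Then $D^2=0$, and $D$ contains an elliptic curve of degree at most three.

For existence we follow \cite{Moretti} and \cite[Section~8]{HJY}. By \cite[Proposition~8.1]{HJY} there are an isogeny $\psi\colon B\to A$ of degree two and a line bundle $M$ of type $(1,3)$ with $2M\equiv\psi^*H$. The bundle $V=\psi_*M$ has $c_1=H$, $c_2=3$ and $h^0=3$. Its pull-back is the sum of $M$ and a nonisomorphic translate of $M$, so $V$ is simple. The group $G=\psi(K(M))=K(H)[3]$ preserves $V$. It acts on $\PP(H^0(V))$ faithfully, and without invariant points or lines.

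The sections of $V$ do not lie in a line subsheaf $D$, for then $H-2D$ would be nef, contrary to \eqref{eq:nopencil}. Sending $x$ to the section vanishing at $x$ thus defines a $G$-equivariant map $A\dashrightarrow\PP(H^0(V))$. It is given by a net of class $H$, with a $G$-invariant fixed divisor $Z$.

Suppose the image is a curve. It carries a faithful action of $(\Z/3)^2$, so it is not rational. It is then elliptic of degree at least three, and the fibers contain elliptic curves of degree at most four, which is excluded. So the map is dominant. A general fiber consists of isolated zeros of a section of $V$. There are at most $M^2/2=3$ of them, so the map is cubic because $\irr(A)\geq3$.

The class $H-Z$ is ample, and $9\mid\chi(Z)$ because $Z$ descends to $A/G$. From $6=\chi(H-Z)+\chi(Z)+Z\cdot(H-Z)$ we get $Z^2=0$ and $Z\cdot H\le5$. Hence $Z=0$.

It remains to prove the last assertion and to bound the stabilizer. Let $\xi$ be the zero scheme of a general section of $V$, which is a general fiber. The Koszul sequence is a nonsplit extension of $I_\xi\otimes\det V$ by $\cO_A$. Since $V$ has no higher cohomology after any twist by $\Pic^0(A)$, it shows that $\det V$ is the only line bundle $L\equiv H$ with $h^1(I_\xi\otimes L)\neq0$. So the stabilizer lies in $K(H)\cap A[3]=G$.

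Now take a structure of type $\tP$. It is given by a net $W\subset H^0(L)$ with $L\equiv H$ and no fixed component. By \eqref{eq:mult} all $m_i$ equal one, so the base ideal $I$ is curvilinear of colength nine. Define a vector bundle $V'$ by
\[
 0\to(V')^\vee\to W\otimes\cO_A\to I\otimes L\to0.
\]
Then $c_1(V')=H$ and $c_2(V')=3$. The space $W^\vee\subset H^0(V')$ generates $V'$ in codimension one, and $(V')^\vee$ has no sections. So every torsion-free quotient of rank one has at least two sections, and $V'$ is stable by \eqref{eq:nopencil}.

As $c_1^2=4c_2$, the simple bundles $V$ and $V'$ both have $h^1(\mathcal End)=2$. By Mukai \cite[Theorems~5.8 and~7.11]{Mukai1}, such bundles are semihomogeneous, and two of them with the same $c_1/\!\operatorname{rk}$ differ by an element of $\Pic^0(A)$. These twists of $\psi_*M$ are its translates. Thus $V'$ is a translate of $V$ and $W^\vee=H^0(V')$, which proves the claim.
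\end{proof}

If this structure belongs to a polarization, that polarization is $H$. Its type is then $\tP$, since by \eqref{eq:arrows} type $\tD_1$ has trivial stabilizer.

\section{Principal polarizations}\label{sec:11}

Let $(J,\Theta)$ be principally polarized with $\delta(J)>25$. It is not a product, so it is the Jacobian of a smooth curve
\[
 C:\ y^2=a(x)=\sum_{i=0}^6a_ix^i.
\]
It has no real multiplication of discriminant $5$, since that would give $\delta(J)\le5$. We write a general point of $J$ as $(x,y)+(x',y')-K_C$.

A nonzero class $D-K_C$, with $D$ effective, has order three exactly when $3D\in|3K_C|$, that is, when $3D$ is cut out by $y+g(x)$ for a cubic $g$. This amounts to an identity of binary forms
\begin{equation}\label{eq:torsion}
 a=g^2-q^3,
\end{equation}
where the quadratic form $q$ defines the image of $D$ in $\PP^1$. Opposite classes give the same $q$. So at most $40$ forms $q$, up to scalars, occur in such identities. Note that $g$ and $q$ are coprime.

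\subsection{The upper bound}

\begin{proposition}\label{prop:80}
At most $80$ classes of cubic structures belong to $\Theta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:types} we have $F=\C(t,z)$, where $t$ defines a pencil of class $2\Theta$. Its general member is irreducible, since $\Theta$ does not move. The function $z$ has degree three on the generic fiber $\Gamma$, a smooth projective curve over $\C(t)$. After a translation, the pencil is cut on the Kummer quartic by the planes through a line.

If the line misses the nodes, then $\Gamma$ has genus five and $-1$ acts freely on it. A trigonal series in genus five is unique, so it has an invariant member. This is impossible for a divisor of odd degree. If the line contains two nodes, blowing up the two corresponding points of $J$ resolves the pencil. The fiber class is then $2(\Theta-e_1-e_2)$, so every divisor on $\Gamma$ has even degree, again a contradiction.

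So the line contains exactly one node, which we translate to the origin. The planes through this node are spanned by $1$, $x+x'$, $xx'$ \cite[Chapter~3]{CF}. The pencil thus consists of the lines through a point of $\Sym^2\PP^1$, given by a binary quadratic form $q$. Its roots are not two distinct branch points, since these would give a second node. After changing the coordinate $x$, we have $t=xx'$ or $t=(x+x')/2$.

The quotient $\Gamma/\pm1$ is the double cover $(yy')^2=a(x)a(x')$ of a line, and has genus two. Its two differentials and the two differentials of $J$ are independent on $\Gamma$. The members of the pencil have arithmetic genus five and a double point, so $\Gamma$ has genus four.

The canonical model of $\Gamma$ lies on a unique quadric, whose rulings cut out the trigonal series. Hence each pencil gives at most two fields $F$. Moreover, the discriminant of the quadric must be a square in $\C(t)$, possibly zero. It suffices to show that this forces \eqref{eq:torsion} for a multiple of $q$.

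\emph{Case 1: $t=xx'$.} We may assume $a_6\ne0$. Put $s=x+x'$. Dividing the four differentials by $ds/yy'$ gives the canonical coordinates
\[
 1,\qquad s,\qquad z_1=\frac{xy'-x'y}{x-x'},\qquad z_2=\frac{x^2y'-x'^2y}{x-x'}.
\]
The quadric is
\begin{align*}
 z_2^2-tz_1^2&=\frac{x^3a(x')-x'^3a(x)}{x-x'}\\
 &=(a_0-a_6t^3)(s^2-t)+t(a_1-a_5t^2)s+t^2(a_2-a_4t).
\end{align*}
Up to squares its discriminant is
\[
 \Delta=4(a_0-a_6t^3)^2+t(a_1-a_5t^2)^2-4t(a_0-a_6t^3)(a_2-a_4t).
\]
If $a_0=0$, then $a_1\neq0$ and $\Delta$ has a simple zero at $t=0$. So we can scale to $a_0=a_6=1$. Write $a_1=2v$, $a_5=2w$ and $\Delta=4(1+\alpha t+\beta t^2+\varepsilon t^3)^2$, with $\varepsilon=\pm1$. Comparing coefficients gives
\begin{gather*}
 a_2=\beta^2+2\varepsilon\alpha,\qquad a_4=\alpha^2+2\beta,\qquad vw=-1-\varepsilon-\alpha\beta,\\
 v^2=\beta^2+2(1+\varepsilon)\alpha,\qquad w^2=\alpha^2+2(1+\varepsilon)\beta.
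\end{gather*}
If $\varepsilon=-1$, then $(v,w)=(\beta,-\alpha)$ after possibly replacing $x$ by $-x$. So $a$ differs from $(1+vx+wx^2+x^3)^2$ by a multiple of $x^3$, as required.

If $\varepsilon=1$, eliminating $v$ and $w$ gives
\[
 0=\alpha^3+\beta^3+3\alpha\beta-1=\prod_{\zeta^3=1}(\zeta\alpha+\zeta^2\beta-1).
\]
After multiplying $x$ by a sixth root of unity we have $\alpha+\beta=1$ and $(v,w)=(1+\alpha,-1-\beta)$. With $c=\alpha-2$ and a suitable $e$, this says that
\[
 a=\bigl(x^3+x+1+c(x^2+x)\bigr)^2+4(x+x^2-ex^3).
\]
Thus $C$ is a member, with $k=0$, of Brumer's family
\begin{multline*}
 y^2+\bigl(x^3+x+1+c(x^2+x)\bigr)y\\
 =k+(1+3k)x+(1-ke+3k)x^2+(k-2ke-e)x^3-kex^4.
\end{multline*}
The Jacobians in this family have real multiplication of discriminant $5$ \cite{Hashimoto}. So this case is excluded.

\emph{Case 2: $t=(x+x')/2$.} Put $x=t+\xi$, $x'=t-\xi$ and $a(t+\xi)=\sum c_i(t)\xi^i$. The canonical coordinates are $1$, $\xi^2$, $z_1=(y-y')/\xi$ and $z_2=y+y'$. The quadric is $z_1z_2=2(c_1+c_3\xi^2+c_5\xi^4)$, with discriminant $\Delta=c_3^2-4c_1c_5$.

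If $\deg a=6$, normalize $a_6=1$ and $a_5=0$. Then
\[
 \Delta=(16t^3+2a_4t-a_3)^2+12(a_4^2-4a_2)t^2+12(a_3a_4-2a_1)t.
\]
This is a square only if the last two terms vanish. Then $a-(x^3+\frac12a_4x+\frac12a_3)^2$ is constant, as required.

If $\deg a=5$, normalize $a_5=1$ and $a_4=0$. Then
\[
 \Delta=80\bigl(t^2+\tfrac1{20}a_3\bigr)^2-8a_2t+\tfrac45a_3^2-4a_1,
\]
so $a=x^5+5cx^3+5c^2x+a_0$ for some $c$. These curves also have real multiplication of discriminant $5$, by \cite{TTV} if $c\neq0$ and by the automorphism of order five if $c=0$. So this case is excluded.
\end{proof}

\subsection{The eighty structures}

\begin{theorem}\label{thm:11}
Let $\delta(J)>25$. Up to equivalence, the cubic structures belonging to $\Theta$ are the following: one of type $\tC$ lifting to each of the $40$ \'etale triple covers of $J$, and one of type $\tD_6$ invariant under each of the $40$ subgroups of order three.
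\end{theorem}

\begin{proof}
Let $\tau\in J$ have order three. Choose the coordinate $x$ so that the corresponding identity \eqref{eq:torsion} has $q=x$ or $q=1$. Put $\varphi=g+y$ and $\bar\varphi=g-y$, so that
\[
 \varphi+\bar\varphi=2g(x),\qquad\varphi\bar\varphi=q^3.
\]
Let $z=\varphi(x,y)\varphi(x',y')$. Let $t=xx'$ if $q=x$, and $t=x+x'$ if $q=1$. For given $(t,z)$, the condition that the second point lie on $C$ is, respectively,
\[
 z\bar\varphi+t^3z^{-1}\varphi=2x^3g(t/x)\qquad\text{or}\qquad z\bar\varphi+z^{-1}\varphi=2g(t-x).
\]
For generic $(t,z)$, the two linear equations express $\varphi$ and $\bar\varphi$ as polynomials of degree three in $x$. When $q=x$, they do not vanish at $x=0$. So $\varphi\bar\varphi=q^3$ gives six ordered pairs, and $\C(t,z)$ is a cubic structure. By Proposition~\ref{prop:belongs} it belongs to a polarization, which is $\Theta$ because $t$ has polar class $2\Theta$.

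The divisor of $\varphi$ is three times a divisor of class $\pm\tau$. Hence $z^{1/3}$ generates the \'etale triple cover of $J$ associated with $\tau$. In particular the divisor of $z$ on $X$ is divisible by three. So is its divisor on $Y$, because the ramification indices of $f$ are at most two. The structure therefore lifts to this cover, and it has type $\tC$ by \eqref{eq:arrows}.

By \cite[Propositions~4.3 and~7.6, Lemma~7.4]{HJY} there is also a cubic structure invariant under $\tau$, defined by a net of class $3\Theta$ without fixed component. It belongs to $\Theta$ for the same reason, and it has type $\tD_6$ by \eqref{eq:arrows}.

By Corollary~\ref{cor:arrows}, the cover and the subgroup can be recovered from the structures. So we have $80$ inequivalent structures. By Proposition~\ref{prop:80} there are no others.
\end{proof}

\section{Polarizations of type \texorpdfstring{$(1,2)$}{(1,2)}}\label{sec:12}

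\begin{theorem}\label{thm:12}
Let $H$ be of type $(1,2)$ and let $\delta(A)>25$. Exactly one class of type $\tS$ and $40$ classes of type $\tD_3$ belong to $H$.
\end{theorem}

\begin{proof}
Since $A$ is not a product, the pencil $|H|$ has four simple base points, which form an orbit of $K(H)$. Its generic fiber $\Gamma$ over $\C(t)$ is smooth of genus three \cite[Proposition~6.1]{HJY}. As $A$ contains no rational curve, the only $\C(t)$-points of $\Gamma$ are the four base points.

For such a point $p$, the series $|K_\Gamma-p|$ gives a function $z$ of degree at most three, hence exactly three. This is the construction of \cite{TY}. The structure $\C(t,z)$ belongs to $H$ by Proposition~\ref{prop:belongs}. Its base has infinitely many curves of $N$-degree one, so its type is $\tS$ and not $\tD_3$.

Conversely, in type $\tS$ the ruling gives a translate of the pencil $|H|$. By Riemann--Roch, every function of degree three on $\Gamma$ comes from $|K_\Gamma-p|$ for a $\C(t)$-point $p$. The four choices of $p$ are equivalent under $K(H)$.

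By Proposition~\ref{prop:dP} and Corollary~\ref{cor:arrows}, a structure of type $\tD_3$ has exactly one lift. It has type $\tP$ and lives on one of the $40$ \'etale triple covers $\psi\colon A'\to A$. For each such cover, $H'=\psi^*H$ has type $(1,6)$ and $\ker\psi\subset K(H')[3]$. By \eqref{eq:elliptic}, there is no elliptic curve of $H'$-degree at most five. So the structure of Proposition~\ref{prop:P} exists on $A'$ and descends to $A$. By Proposition~\ref{prop:belongs} and Lemma~\ref{lem:isog}, it has type $\tP$ and its quotient belongs to $H$. The uniqueness in Proposition~\ref{prop:P} shows that each cover contributes exactly one class.
\end{proof}

\section{Polarizations of type \texorpdfstring{$(1,3)$}{(1,3)}}\label{sec:13}

The curves $D$ in the next proof are those which define the Lagrangian fibration of the generalized Kummer fourfold of $A$; see Gulbrandsen \cite{Gulbrandsen}.

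\begin{lemma}\label{lem:Q}
If $\delta(A)>25$, a structure of type $\tQ$ on $A$ has nontrivial stabilizer.
\end{lemma}

\begin{proof}
Let $\cH$ be the Fourier--Mukai transform of a line bundle of class $H$. It is a bundle of rank three on $\widehat A$, with $\phi_H^*\cH\simeq(H^{-1})^{\oplus3}$ \cite[Proposition~3.11]{Mukai2}. So $\widehat H=-c_1(\cH)$ is ample of square six, and $\phi_H^*\widehat H=3H$. It is not a sum of two nonzero effective classes, since these would give $\delta(\widehat A)\le9$.

For $x\in A$ let $\cP_x\in\Pic^0(\widehat A)$ be the corresponding line bundle. Let $U\subset Y$ be the set of smooth points whose cycle $\xi=\{x_1,x_2,x_3\}$ is reduced, shrunk so that it embeds in $\Sym^3A$. The transform of $I_\xi\otimes H$ is the evaluation complex
\[
 \operatorname{ev}_\xi\colon\cH\longrightarrow\cP_{x_1}\oplus\cP_{x_2}\oplus\cP_{x_3}.
\]

We claim that $\operatorname{ev}_\xi$ is injective. None of its three components vanishes. Suppose that its image has rank $k\in\{1,2\}$ and determinant $\cO(-Z)$. Then $\cO(-Z)$ maps nontrivially to at least two summands of $\bigwedge^k(\bigoplus\cP_{x_i})$. These summands are pairwise nonisomorphic, so $Z$ is numerically a nonzero effective class. On the other hand, pulling back $\bigwedge^k\cH\to\cO(-Z)$ by $\phi_H$ shows that $\frac k3\widehat H-Z$ is nef. So $\widehat H-Z$ is ample, hence effective, a contradiction.

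Thus $\det\operatorname{ev}_\xi$ defines an integral curve $D$ of class $\widehat H$ and arithmetic genus four. This curve is independent of $\xi\in U$. Indeed, for $L\equiv H$ the determinant of $H^0(L)\otimes\cO_Y\to f_*\pi^*L$ is a section of a rank-one reflexive sheaf of class $\nu(H)-\frac12f_*R$. By \eqref{eq:mult} its $N$-degree is $12-3r=0$. So the section vanishes either identically or nowhere on $U$.

The cokernel $\cM_\xi$ is a torsion-free sheaf of rank one on $D$. It determines $\xi$, because the Fourier--Mukai transform is an equivalence. Let $C$ be the normalization of $D$; its genus is at least two. The pull-back of $\cM_\xi$ to $C$, modulo torsion, is constant for general $\xi$, because $Y$ is rational.

The curve $D$ has only double points, since $p_a(D)-g(C)\le2$. Hence $\cM_\xi$ is the direct image of a line bundle on one of the finitely many partial normalizations $D'$ of $D$. The general $\cM_\xi$ therefore lies in a single coset of $\ker(\Pic D'\to\Pic C)$, which has dimension $p_a(D')-g(C)$. Since $\dim U=2$, we conclude that $D'=D$, that $g(C)=2$, and that the $\cM_\xi$ are dense in this coset.

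The isogeny $J(C)\to\widehat A$ has degree $D^2/C^2=3$. So its dual $A\to\Pic^0(C)$ has a nonzero point $a$ in its kernel, and tensoring with $\cP_a$ preserves the coset. Under the transform this operation is translation by $a$. Hence $\xi+a$ is a fiber for general $\xi$, and $a$ lies in the stabilizer.
\end{proof}

\begin{theorem}\label{thm:13}
Let $H$ be of type $(1,3)$ and let $\delta(A)>225$. Exactly four classes of type $\tQ$ and four of type $\tD_2$ belong to $H$.
\end{theorem}

\begin{proof}
A surface $J$ related to $A$ by an isogeny of degree three has $\delta(J)>25$. So Theorem~\ref{thm:11} applies to its principal polarizations.

By Lemma~\ref{lem:Q} and Corollary~\ref{cor:arrows}, a structure of type $\tQ$ has a stabilizer $G$ of order three. It is the lift of a structure of type $\tC$ on $A/G$, and $H$ is the pull-back of a principal polarization. The groups $G$ for which $H$ descends are the four subgroups of order three in $K(H)$. Each gives exactly one class by Theorem~\ref{thm:11}.

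By Proposition~\ref{prop:dP} and Corollary~\ref{cor:arrows}, a structure of type $\tD_2$ has exactly one lift. It has type $\tD_6$ and lives on a triple cover $J\to A$ on which $H$ becomes $3\Theta$. These covers correspond to the isotropic hyperplanes of $H_1(A,\Z/3)$ for the Riemann form. The radical has dimension two, so there are four of them. Each gives exactly one class by Theorem~\ref{thm:11}.
\end{proof}

\section{Polarizations of type \texorpdfstring{$(1,6)$}{(1,6)}}\label{sec:16}

\begin{theorem}\label{thm:16}
Let $H$ be of type $(1,6)$ and let $\delta(A)>225$. Exactly one class of type $\tP$ and one of type $\tD_1$ belong to $H$.
\end{theorem}

\begin{proof}
For type $\tP$, apply \eqref{eq:elliptic} and Propositions~\ref{prop:belongs} and~\ref{prop:P}.

Given a structure of type $\tD_1$, apply Proposition~\ref{prop:dP} twice. We obtain an isogeny $\psi\colon A'\to A$ of degree nine and a structure of type $\tP$ on $(A',H')$, with $\psi^*H=3H'$. The quasi-\'etale map $\PP^2\to Y$ is Galois, because $\PP^2$ minus a finite set is simply connected. So $\ker\psi$ preserves the structure on $A'$, and therefore its net. Hence $\ker\psi=K(H')[3]$.

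There is exactly one such cover. Write $\Lambda=H_1(A,\Z)$ as an orthogonal sum $\Lambda_2\oplus\Lambda_3$, where the Riemann form $\omega$ is $i$ times a unimodular form on $\Lambda_i$. The lattice
\[
 \Lambda'=\{\lambda\in\Lambda\mid\omega(\lambda,\Lambda)\subset3\Z\}=3\Lambda_2\oplus\Lambda_3,
\]
with the form $\omega/3$, gives such a cover. Conversely, if $H_1(A',\Z)=\Lambda_6\oplus\Lambda_1$ in the same notation, then $\Lambda=\frac13\Lambda_6\oplus\Lambda_1$, so $H_1(A',\Z)=\Lambda'$.

An elliptic curve of $H'$-degree at most five would map to one of $H$-degree at most $15$, contrary to \eqref{eq:elliptic}. So Proposition~\ref{prop:P} applies to $(A',H')$. As in the proof of Theorem~\ref{thm:12}, it gives exactly one class on $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Part (i) follows from Proposition~\ref{prop:belongs} and Lemma~\ref{lem:N}. Part (ii) combines Proposition~\ref{prop:types} with Theorems~\ref{thm:11}, \ref{thm:12}, \ref{thm:13} and~\ref{thm:16}. The corollary is the case $\delta(A)=\infty$.
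\end{proof}

\section{Appendix: the lattice argument}

The eigenvalue and determinant bounds below are those of \cite[Section~9]{HJY}. We derive them directly from the finite model.

\begin{proof}[Proof of Proposition~\ref{prop:belongs}]
An abelian surface of Picard number four is a product \cite{SM}, so $\rho(A)\le3$. For $x\in\NS(A)_{\mathbf R}$, the class $3\pi^*x-f^*\nu(x)$ is orthogonal to $f^*\Pic(Y)$. The Hodge index theorem gives
\begin{equation}\label{eq:hodge}
 Tx\cdot x=\nu(x)^2\ge3x^2,
\end{equation}
with equality only if $Tx=3x$.

The operator $T$ preserves the nef cone. By the Perron--Frobenius theorem it has a nef eigenvector $h$ whose eigenvalue is the spectral radius. If $h^2=0$, this eigenvalue is $3$, contradicting \eqref{eq:trace}. So $h^2>0$, and $T$ is diagonalizable on the negative definite space $h^\perp$. Its eigenvalues there are at most $3$ by \eqref{eq:hodge}. They are nonnegative because $\nu(h^\perp)$ is orthogonal to the ample class $\nu(h)$.

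Let $M=\NS(A)\cap\operatorname{im}T$, a lattice of signature $(1,s-1)$. By Lemma~\ref{lem:N} it suffices to show that $s=1$. Since $\Pic(\widetilde Y)$ is unimodular, $\nu$ maps $\NS(A)^\vee$ into it. The orthogonal projection $\NS(A)^\vee\to M^\vee$ is onto, so $T(M^\vee)\subset M$. Hence $|\det M|\le\det(T|_M)$. The eigenvalues of $T|_M$ are positive with sum $12$, and all but one are at most $3$. Thus $|\det M|\le27$ if $s=2$, and $|\det M|\le54$ if $s=3$.

If $s=2$, then $|\det M|\equiv0,1\pmod4$, so $\delta(A)\le25$, which is excluded.

If $s=3$, then $M=\NS(A)$. By \cite[Theorem~1.1]{HJY} it contains a primitive class $H$ with $H^2\in\{2,4,6,12\}$. The projection of $M$ to $H^\perp$ is a definite binary lattice of determinant at most $54/H^2$. Hermite's inequality gives $x\in M$ with
\[
 0<(H\cdot x)^2-H^2x^2\le\sqrt{72H^2}.
\]
For $H^2\le6$ this contradicts $\delta(A)>25$. For $H^2=12$ we may assume $0\le H\cdot x\le6$. The only possible value between $26$ and $29$ is then $28$, with $H\cdot x=2$ and $x^2=-2$. But in that case $(H-x)^2=6$, and the previous case applies.
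\end{proof}

\end{document}
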